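\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}_2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ltwo}[1]{|#1|_{L^2}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bpi}{\boldsymbol{\pi}}

\begin{document}
\title{Mean-field forward and backward SDEs with jumps.\\
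The associated integral-PDEs by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Juan Li's theorem that the value function
$V(t,x,P_\xi)=Y_t^{t,x,P_\xi}$ of a mean-field forward-backward system with
jumps is the unique classical solution of the associated nonlocal quasi-linear
integral-PDE. The horizon is arbitrary, the diffusion may be degenerate, the
L\'evy measure may be infinite, and the driver depends on the joint law of the
forward and backward components. No process is differentiated. We express the
regularity of the coefficients by three inequalities for finite differences,
and one linear estimate, used three times, transfers these inequalities to $V$.
The continuity of the derivatives then follows by compactness. Uniqueness needs
an integrability condition, which is implicit in the original proof; an example
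shows that it cannot be omitted.
\end{abstract}

\section{Introduction}

Stochastic differential equations (SDEs) whose coefficients depend on the law of
the solution originate in the work of Kac \cite{Kac} and McKean \cite{McK} on
interacting particles. Their backward counterparts (BSDEs) were introduced in
2009 by Buckdahn, Djehiche, Li and Peng \cite{BDLP}, and were linked to nonlocal
partial differential equations (PDEs) by Buckdahn, Li and Peng \cite{BLP}.

Lions' derivative with respect to a measure (see \cite{Ca,CD}) made it possible
to pose such PDEs on the Wasserstein space. Buckdahn, Li, Peng and Rainer
\cite{BLPR} split a mean-field SDE into one equation for the population and one
for a single particle, and used the flow property of the pair to solve the
linear PDE in the classical sense. Chassagneux, Crisan and Delarue \cite{CCD}
treated coupled forward-backward systems with Brownian noise. BSDEs with jumps
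go back to Tang and Li \cite{TL} and to Barles, Buckdahn and Pardoux \cite{BBP},
and Hao and Li \cite{HL} extended the linear theory of \cite{BLPR} to equations
with jumps.

We are concerned with the quasi-linear equation with jumps, which was solved by
Li \cite[Theorem 9.2]{Li}. That proof follows the scheme of Pardoux and Peng
\cite{PP}. The derivatives $\partial_x$, $\partial_\mu$, $\partial_x^2$ and
$\partial_y\partial_\mu$ of the forward and backward processes are constructed
from linearized equations. The difference quotients are shown to converge to
them, and the dependence of each derivative on its variables and on the initial
time is estimated. The later treatments known to us also go through linearized
equations. Liu and Zhang \cite{LZ} adapt the scheme of \cite{Li} to coupled
systems with a finite L\'evy measure on a short time interval. Mou, Zhang and
Zhou \cite{MZZ}, for Brownian noise and a short interval, represent the measure
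derivative by linear systems of the same form as the original one, so that the
representation can be iterated.

Our proof uses no linearized equation. More precisely, we show that a bounded
function of $(x,\mu)$ has the required derivatives if and only if its first,
second and third order differences satisfy three explicit inequalities
(Proposition \ref{p:char}). These inequalities have a purely algebraic chain
rule (Lemma \ref{l:chain}). Hence a difference of solutions obeys a linear
estimate whose source contains only differences of lower order (Lemma
\ref{l:lin}), and the inequalities pass from the coefficients to $V$ one after
the other. The third one makes the second derivatives of $V$ Lipschitz in their
space variables. The Arzel\`a--Ascoli theorem then gives their joint continuity,
with no further estimate in the time variable.

Several ingredients are not new. The splitting comes from \cite{BLPR}, and the
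last step, from the regularity of $V$ to the PDE and to uniqueness, is that of
\cite{PP,Li}. Obtaining $C^{1,1}$ regularity from two-sided bounds on second
differences is classical \cite{LL}, and has been used on the Wasserstein space
by Gangbo and M\'esz\'aros \cite{GM} and by \'Swi\k{e}ch and Wessels \cite{SW}.
Second differences of BSDEs were estimated, in order to prove semiconcavity, by
Buckdahn, Huang and Li \cite{BHL} and, with jumps, by Jing \cite{Jing}. The idea
of turning an $L^2$ bound on a Lions derivative into a pointwise one is found in
\cite[Chapter 5]{CD}. We differentiate along a flow of laws by means of the
linear functional derivative, as in \cite{TTZ,Cav}; see also \cite{GPW}. What we
add is the characterization by three inequalities, and its use to reach
classical solutions.

One point of the statement needs correction. In \cite{Li} uniqueness is asserted
in a class $C^{1,2,2}$ that puts no restriction on the growth in $x$. Read
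literally, this fails even for the heat equation. The proof in \cite{Li} applies
the uniqueness theorem for BSDEs, and so tacitly assumes that the competing
solution is square integrable along the forward process. We state this
condition and assume nothing more. It holds for all solutions of polynomial
growth.

Section 2 fixes the notation and recalls standard tools, and Section 3 defines
the split equations and the value function. Section 4 develops the calculus of
finite differences. The first and second order differences of the solution are
estimated in Section 5, and the third order ones in Section 6. The main result,
Theorem \ref{t:main}, is proved in Section 7. The Appendix contains the proof of
a standard lemma and the example of non-uniqueness.

\section{Preliminaries}

We work on a complete probability space $(\Omega,\F,P)$ with a $d$-dimensional
Brownian motion $B$ and an independent Poisson random measure $N$ on
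$\R_+\times K$, where $K\subset\R^\ell\setminus\{0\}$ is open. The intensity
$\lambda(de)ds$ of $N$ satisfies $\int_K(1\wedge|e|^2)\lambda(de)<\infty$, and
$N_\lambda$ is the compensated measure. Let $\PP(\R^k)$ be the set of
probability measures with finite second moment, with the Wasserstein distance
$W_2$. We fix $T>0$ and a $\sigma$-field $\F_0$ which contains the null sets, is
independent of $(B,N)$, and carries random variables with any law in
$\PP(\R^k)$, $k\ge1$. The filtration $(\F_s)$ is the right-continuous one
generated by $\F_0$, $B$ and $N$. As usual, $\mathcal S^2$ consists of the
adapted c\`adl\`ag processes with square integrable supremum, and $\mathcal H^2$
and $\mathcal K^2$ of the predictable integrands in $L^2(ds\,dP)$ and
$L^2(ds\,d\lambda\,dP)$. We write
\[
\ltwo{\zeta}=(E|\zeta|^2)^{1/2},\qquad
\|\zeta\|_p=\big(E[\,|\zeta|^p\mid\F_0]\big)^{1/p}.
\]
Thus $\|\zeta\|_p$ is a random variable. Constants $C$ depend only on the
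dimensions, $T$, $\lambda$, $p$ and the bound $L$ introduced below.

A function $F$ on $\PP(\R^k)$ is differentiable if its lift $\xi\mapsto F(P_\xi)$
is Fr\'echet differentiable on $L^2(\F;\R^k)$. If the lift is of class $C^1$,
its gradient at $\xi$ has the form $\partial_\mu F(P_\xi,\xi)$, where the
function $\partial_\mu F(\mu,\cdot)$ depends only on $\mu$ and is determined
$\mu$-a.e.; see \cite{Ca} or \cite[Proposition 5.25]{CD}. We use the following
spaces of \cite{Li}.

\begin{definition}
$F\in C_b^{1,1}(\PP)$ if $\partial_\mu F$ has a version which is bounded and
Lipschitz in $(\mu,y)$. If moreover $\partial_y\partial_\mu F$ exists and is
bounded and continuous, then $F\in C_b^2(\PP)$. A function $U$ on
$[0,T]\times\R^d\times\PP(\R^d)$ belongs to $C^{1,2,2}$ if
$U(\cdot,\cdot,\mu)\in C^{1,2}$, $U(t,x,\cdot)\in C_b^2(\PP)$, the derivatives
$\partial_tU$, $\partial_xU$, $\partial_x^2U$, $\partial_\mu U$,
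$\partial_y\partial_\mu U$ are jointly continuous, and the last two are bounded.
\end{definition}

The coefficients will belong to the following class.

\begin{definition}
A function $g:\R^k\times\PP(\R^k)\to\R$ belongs to $\cC_L$ if
\begin{itemize}
\item[(i)] $g$, $\partial_xg$ and $\partial_\mu g$ are bounded by $L$, and
$\partial_xg(x,\mu)$ and $\partial_\mu g(x,\mu,y)$ are $L$-Lipschitz in each of
their variables;
\item[(ii)] $\partial_x^2g$ exists and is $L$-Lipschitz in $x$, and
$\partial_y\partial_\mu g$ exists and is $L$-Lipschitz in $y$.
\end{itemize}
\end{definition}

The next lemma on the linear functional derivative is known (compare
\cite[Section 5.4]{CD}). We include its short proof in the Appendix.

\begin{lemma}\label{l:flat}
Let $\partial_\mu F$ be bounded and $L$-Lipschitz. Put
$\mu^{\eps,y}=(1-\eps)\mu+\eps\delta_y$ and
$F^\flat_\eps(\mu,y)=\eps^{-1}\big(F(\mu^{\eps,y})-F(\mu^{\eps,0})\big)$.
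There is a function $F^\flat(\mu,y)$ with $\partial_yF^\flat=\partial_\mu F$ such
that
\begin{gather}
|F^\flat_\eps(\mu,y)-F^\flat(\mu,y)|\le
L\sqrt\eps\,|y|\big(|y|+W_2(\mu,\delta_0)\big),\label{e:flat1}\\
F(\mu')-F(\mu)=\int_0^1\!\!\int F^\flat\big((1-\rho)\mu+\rho\mu',y\big)\,
(\mu'-\mu)(dy)\,d\rho.\label{e:flat2}
\end{gather}
\end{lemma}

We need two classical inequalities. Let $p\ge2$ and $I=[r,r']\subset[0,T]$.
Suppose that $dx_s=a_s\,ds+c_s\,dB_s+\int_K\gamma_s(e)N_\lambda(ds,de)$, where
$|a_s|+|c_s|\le\kappa$ and $|\gamma_s(e)|\le\kappa(1\wedge|e|)$ a.e.\ on $I$, for
some random variable $\kappa$. The Burkholder--Davis--Gundy and Kunita
inequalities \cite[Section 4.4]{App} give
\begin{equation}\label{e:F}
\Big\|\sup_{s\in I}|x_s-x_r|\Big\|_p\le C|I|^{1/p}\|\kappa\|_p .
\end{equation}
Next suppose that $dy_s=-a_s\,ds+z_s\,dB_s+\int_K\gamma_s(e)N_\lambda(ds,de)$, with
$(y,z,\gamma)\in\mathcal S^2\times\mathcal H^2\times\mathcal K^2$. Then
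\begin{equation}\label{e:B}
\Big\|\sup_{s\in I}|y_s|+\Big(\int_I\Big(|z_s|^2+\int_K|\gamma_s|^2d\lambda\Big)ds
\Big)^{1/2}\Big\|_p\le C\Big\||y_{r'}|+\int_I|a_s|\,ds\Big\|_p .
\end{equation}
Indeed, $y_s=E[y_{r'}+\int_s^{r'}a_u\,du\mid\F_s]$, so Doob's inequality bounds the
first term. The second is $\langle M\rangle_{r'}^{1/2}$, where $M$ is the
martingale part of $y-y_r$. Here $M_{r'}=y_{r'}-y_r+\int_Ia_s\,ds$, and
$E\langle M\rangle_{r'}^{p/2}\le C E|M_{r'}|^p$ for $p\ge2$ \cite{LLP}. In both
cases the conditional form follows from the usual one on multiplying the equation
by the indicator of an event in $\F_0$.

\section{Mean-field SDEs and BSDEs with jumps}

Let $b,\sigma,\Phi$ be defined on $\R^d\times\PP(\R^d)$, with values in $\R^d$,
$\R^{d\times d}$ and $\R$. Let $\beta:\R^d\times\PP(\R^d)\times K\to\R^d$ and
$l:K\to\R$ be Borel, and let $f:\R^{2d+2}\times\PP(\R^{2d+2})\to\R$.

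\medskip\noindent\textbf{Assumption (H).} There is $L>0$ such that
$|l(e)|\le L(1\wedge|e|)$, and such that $f$, $\Phi$ and the components of $b$,
$\sigma$ and $\beta(\cdot,\cdot,e)/(1\wedge|e|)$, $e\in K$, belong to $\cC_L$.

\medskip
We assume (H) from now on. It follows from the hypotheses (H3.1), (H4.1),
(H5.1), (H7.1) and (H8.1) under which Theorem 9.2 of \cite{Li} is proved. These
also ask the second derivatives to be Lipschitz in the remaining variables,
which we do not need.

Given $t\in[0,T]$, $x\in L^2(\F_t;\R^d)$ and measurable flows of measures
$(\mu_s,\nu_s)_{s\in[t,T]}$, consider
\begin{equation}\label{e:sys}
\begin{aligned}
X_s&=x+\int_t^sb(X_r,\mu_r)dr+\int_t^s\sigma(X_r,\mu_r)dB_r
+\int_t^s\!\!\int_K\beta(X_{r-},\mu_r,e)N_\lambda(dr,de),\\
Y_s&=\Phi(X_T,\mu_T)+\int_s^Tf(\Pi_r,\nu_r)dr-\int_s^TZ_rdB_r
-\int_s^T\!\!\int_KH_r(e)N_\lambda(dr,de),
\end{aligned}
\end{equation}
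where $\Pi_r=\big(X_r,Y_r,Z_r,\int_KH_r(e)l(e)\lambda(de)\big)$. Solutions are
sought in $\mathcal S^2\times\mathcal S^2\times\mathcal H^2\times\mathcal K^2$.

For given flows this is a classical system with Lipschitz coefficients, which we
call \emph{frozen}. We use the following facts about it \cite{BBP,TL}. It has a
unique solution. For deterministic $x$ the solution is independent of $\F_t$, so
that $Y_t$ is a number $u(t,x)$. For random $x$ the solution is obtained from the
deterministic case by substitution. In particular, the law of $\Pi_s$ depends on
$x$ only through its law, and $Y_s=u(s,X_s)$.

The \emph{mean-field system} started from $\xi\in L^2(\F_t;\R^d)$ is
\eqref{e:sys} with $x=\xi$, $\mu_s=P_{X_s}$ and $\nu_s=P_{\Pi_s}$.

\begin{proposition}\label{p:wp}
The mean-field system has a unique solution. Its flows $(\mu_s,\nu_s)$ depend
only on $(t,\mu)$, where $\mu=P_\xi$. For $s\in[t,T]$, the flows associated with
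$(s,\mu_s)$ are their restrictions to $[s,T]$.
\end{proposition}

\begin{proof}
Recall that $W_2(P_\zeta,P_{\zeta'})\le\ltwo{\zeta-\zeta'}$. By \eqref{e:F} and
\eqref{e:B} with $p=2$, the Picard maps of the forward equation and then of the
backward equation (the latter defined by martingale representation) have
Lipschitz constant $C|I|^{1/2}$ on an interval $I$. We solve on short intervals
and paste. If $P_{\xi'}=P_\xi$, the frozen solution started from $\xi'$ has the
same marginal laws $(\mu_s,\nu_s)$, so it is the mean-field solution started from
$\xi'$. Finally, the restriction of the solution to $[s,T]$ is the mean-field
solution started from $X_s$.
\end{proof}

From now on $(\mu_s,\nu_s)$ are the flows associated with $(t,\mu)$, and
$(X,Y,Z,H)^{t,x,\mu}$ and $\Pi^{t,x,\mu}$ denote the solution of \eqref{e:sys}
with these flows. The choices $x=\xi$ and $x\in\R^d$ give the two split equations
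of \cite{Li}. The value function is
\[
V(t,x,\mu)=Y_t^{t,x,\mu},\qquad (t,x,\mu)\in[0,T]\times\R^d\times\PP(\R^d).
\]
It is bounded, because $f$ and $\Phi$ are. Proposition \ref{p:wp} shows that
$u(s,x)=V(s,x,\mu_s)$. Hence, using also \eqref{e:F},
\begin{equation}\label{e:flow}
Y_s^{t,x,\mu}=V(s,X_s^{t,x,\mu},\mu_s),\qquad
W_2(\mu_s,\mu_{s'})\le C|s-s'|^{1/2}.
\end{equation}

\section{Finite differences of functions of a measure}

We regard a function $g$ on $\R^k\times\PP(\R^k)$ as a function of
$w=(x,\xi)\in\HH:=\R^k\times L^2(\F;\R^k)$ by writing $g(w)=g(x,P_\xi)$. For any
map $g$ on a vector space, let $\Delta_vg(w)=g(w+v)-g(w)$. For $v=(h,\eta)$ and
$v'=(h',\eta')$ put
\begin{align*}
Q_1(v)&=|h|+E|\eta|,\\
Q_2(v,v')&=(|h|+E|\eta|)(|h'|+\ltwo{\eta'})+E[\,|\eta||\eta'|\,],\\
Q_3(v)&=|h|^3+E|\eta|^3+(|h|+\ltwo{\eta})E|\eta|\ \in[0,\infty].
\end{align*}
We consider the three inequalities, for all $w,v,v'\in\HH$,
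\[
\text{(D1) }\ |\Delta_vg|\le CQ_1(v),\qquad
\text{(D2) }\ |\Delta_v\Delta_{v'}g|\le CQ_2(v,v'),\qquad
\text{(D3) }\ |\Delta_v^3g|\le CQ_3(v).
\]
The last term of $Q_3$ is only quadratic, which reflects the absence of mixed
second derivatives. It is harmless because it is of order $\eps^{3/2}$ when
$h=0$ and $\eta$ is bounded and supported on an event of probability $\eps$.

\begin{proposition}\label{p:char}
Every $g\in\cC_L$ satisfies {\rm(D1)--(D3)}. Conversely, if $g$ satisfies
{\rm(D1)} and {\rm(D2)}, then $\partial_xg$ and $\partial_\mu g$ exist and are
bounded and Lipschitz. If moreover $g$ is bounded and satisfies {\rm(D3)}, then
$g\in\cC_{L'}$ for some $L'$. In each case the constants in the conclusion depend
only on those in the hypothesis and on $k$.
\end{proposition}

\begin{proof}
\emph{Step 1: the direct part.} The derivative of $g\in\cC_L$ on $\HH$ is
\[
g'(w)v=\partial_xg(x,P_\xi)\cdot h+E[\partial_\mu g(x,P_\xi,\xi)\cdot\eta].
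\]
Therefore
\begin{equation}\label{e:der}
|g'(w)v|\le CQ_1(v),\qquad |g'(w+v')v-g'(w)v|\le CQ_2(v,v').
\end{equation}
Integration along $v$ gives (D1) and (D2). Let $\varphi=g^\flat(x,P_\xi,\cdot)$.
For $j=0,1,2,3$,
\begin{align*}
g(w+jv)&=g(x+jh,P_\xi)+\int_0^jE[\partial_\mu g(x+jh,P_{\xi+r\eta},\xi+r\eta)\cdot\eta]\,dr\\
&=g(x+jh,P_\xi)+E[\varphi(\xi+j\eta)-\varphi(\xi)]
+O\big((|h|+\ltwo{\eta})E|\eta|\big).
\end{align*}
Both $g(\cdot,P_\xi)$ and $\varphi$ have Lipschitz Hessians, so the third
difference in $j$ satisfies (D3).

For the converse we use an elementary fact:
\begin{quote}
$(*)$ If $u:\R^k\to\R$ satisfies $|\Delta_h^ju|\le C|h|^j$ for all $h$ and
$1\le j\le m$, then $u\in C^{m-1}$ and its derivatives of order $m-1$ are
Lipschitz.
\end{quote}
Indeed, the mollifications of $u$ satisfy the same inequalities. Letting $h\to0$
and polarizing, we see that their derivatives of orders $1,\dots,m$ are uniformly
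bounded, and the Arzel\`a--Ascoli theorem applies.

\emph{Step 2: first derivatives.} Assume (D1) and (D2). By $(*)$, $g$ is $C^1$ on
every affine plane in $\HH$. So the directional derivative $g'(w)v$ exists and is
linear in $v$. Replacing $v$ by $\tau v$ in (D1) and (D2), dividing by $\tau$ and
letting $\tau\downarrow0$, we obtain \eqref{e:der}. Thus $g'$ is Lipschitz on
$\HH$, and $g$ is Fr\'echet differentiable. The choice $v=(h,0)$ shows that
$\partial_xg$ is bounded and Lipschitz. The choice $v=(0,\eta)$, with $\eta$
arbitrary, shows that the gradient $G(x,\xi)=\partial_\mu g(x,P_\xi,\xi)$
satisfies, almost surely,
\begin{equation}\label{e:as}
|G(x,\xi)|\le C,\qquad
|G(x,\xi)-G(x',\xi')|\le C\big(|x-x'|+|\xi-\xi'|+\ltwo{\xi-\xi'}\big).
\end{equation}
The value $\partial_\mu g(x,\mu,y)$ is unambiguous when $y$ is an atom of $\mu$.
Take two such triples $(x,\mu,y)$ and $(x',\mu',y')$. Let $(\xi,\xi')$ have the law
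$(1-\eps)\gamma+\eps\,\mu\otimes\mu'$, where $\gamma$ is an optimal coupling of
$\mu$ and $\mu'$. The event $\{\xi=y,\ \xi'=y'\}$ has positive probability.
Reading \eqref{e:as} on this event and letting $\eps\to0$, we get
\[
|\partial_\mu g(x,\mu,y)-\partial_\mu g(x',\mu',y')|
\le C\big(|x-x'|+|y-y'|+W_2(\mu,\mu')\big).
\]
Such triples are dense, so $\partial_\mu g$ extends from them to a bounded
Lipschitz function. The extension represents $G(x,\xi)$ when $\xi$ takes finitely
many values, and hence for all $\xi$ by continuity in $L^2$.

\emph{Step 3: second derivatives.} Assume also (D3). With $v=(h,0)$, the fact
$(*)$ shows that $\partial_x^2g$ exists and is Lipschitz in $x$. Next take $\xi$
with law $\mu$, and an independent event $A$ of probability $\eps$. Apply (D3) at
$w=(x,\xi1_{A^c}+y1_A)$ with $v=(0,h1_A)$. After division by $\eps$ it reads
\[
|\Delta_h^3\,g^\flat_\eps(x,\mu,\cdot)(y)|\le C\big(|h|^3+\sqrt\eps\,|h|^2\big).
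\]
By \eqref{e:flat1}, $|\Delta_h^3g^\flat(x,\mu,\cdot)|\le C|h|^3$. The gradient of
$g^\flat(x,\mu,\cdot)$ is the bounded Lipschitz function
$\partial_\mu g(x,\mu,\cdot)$. So $(*)$ applies, and $\partial_y\partial_\mu g$
exists and is Lipschitz in $y$.
\end{proof}

The following lemma takes the place of the chain rule.

\begin{lemma}\label{l:chain}
Let $g$ satisfy {\rm(D1)--(D3)}, and let $W$ be any map from a vector space into
$\HH$. If $D$ is one of the operators $\Delta_v$, $\Delta_v\Delta_{v'}$,
$\Delta_v^3$, then at every point $w$
\[
|D(g\circ W)|\le C\big(Q_1(DW)+R(W)\big),
\]
where
\[
R(W)=\begin{cases}
0,&D=\Delta_v,\\[2pt]
Q_2(\Delta_vW,\Delta_{v'}W),&D=\Delta_v\Delta_{v'},\\[2pt]
Q_3(\Delta_vW)+\sum_{j=0}^2Q_2\big(\Delta_v^2W,\ \Delta_vW+j\Delta_v^2W\big),&D=\Delta_v^3.
\end{cases}
\]
\end{lemma}

\begin{proof}
The first case is (D1). Put $W_0=W(w)$ and $a=\Delta_vW(w)$.

In the second case put $a'=\Delta_{v'}W(w)$, so that $W(w+v+v')=W_0+a+a'+DW$. By
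(D1), dropping $DW$ from this point costs at most $CQ_1(DW)$. What remains is
$\Delta_a\Delta_{a'}g(W_0)$, to which (D2) applies.

In the third case put $a'=\Delta_v^2W(w)$. The four points $W(w+jv)$ are $W_0$,
$W_0+a$, $W_0+2a+a'$ and $W_0+3a+3a'+DW$. We drop $DW$ at the same cost. What
remains is
\[
\Delta_a^3g(W_0)+\Delta_{3a'}g(W_0+3a)-3\Delta_{a'}g(W_0+2a)
=\Delta_a^3g(W_0)+\sum_{j=0}^2\Delta_{a'}\Delta_{a+ja'}g(W_0+2a),
\]
to which (D3) and (D2) apply.
\end{proof}

\section{First and second order differences of the solution}

Fix $t$. To treat the particle and the population together, we now allow
\emph{both} components of $w=(x,\xi)$, $v=(h,\eta)$ and $v'=(h',\eta')$ to be random
variables in $L^2(\F_0;\R^d)$. The quantities $Q_1(v)$, $Q_2(v,v')$, $Q_3(v)$ are
given by the same formulas and are now $\F_0$-measurable. We write
$\Pi(w)=\Pi^{t,x,P_\xi}$, and likewise $X(w),\dots,H(w)$.

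For any quantity $m$ depending on $(w,v,v')$, let $\wh m$ be the result of
replacing $(x,h,h')$ by $(\xi,\eta,\eta')$. No independent copy is involved, and
an inequality proved for all $(w,v,v')$ also holds with hats. The process
$\wh\Pi(w)=\Pi(\xi,\xi)$ is the mean-field solution started from $\xi$. For
$m\ge0$ we put
\[
\ol m=m+E\wh m .
\]
A second hat changes nothing, so $\ol{\ol m}=m+3E\wh m\le3\ol m$. Consequently,
if $\ol m$ is finite,
\begin{equation}\label{e:abs}
m\le a+\tfrac16\ol m\ \text{ for all }(w,v,v')\quad\Longrightarrow\quad\ol m\le2\ol a .
\end{equation}
Directly from the definitions, $\ol{Q_i}\le4Q_i$ for $i=1,2,3$.

For fixed $\omega$, the pairs
\[
\bX_s(w)=\big(X_s(w)(\omega),\wh X_s(w)\big),\qquad
\bPi_s(w)=\big(\Pi_s(w)(\omega),\wh\Pi_s(w)\big)
\]
are points of $\HH$, with $k=d$ and (for a.e.\ $s$) $k=2d+2$. In \eqref{e:sys} the
driver is $f(\bPi_s(w))$, and the other coefficients are evaluated at
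$\bX_s(w)$. For a process $\pi=(\pi^X,\pi^Y,\pi^Z,\pi^H)$ with the same dimensions
as $\Pi$, put
\[
\pi^*=\sup_{s}|\pi^X_s|+\sup_{s}|\pi^Y_s|+\Big(\int_t^T|\pi_s|^2ds\Big)^{1/2}.
\]
The next lemma is the only stability estimate that we need.

\begin{lemma}\label{l:lin}
Let $p\ge2$, and let $D$ and $R$ be as in Lemma \ref{l:chain}. Put
\[
S=|DX_t|+\Big\|\sup_{s}R(\bX_s)+\int_t^TR(\bPi_s)\,ds\Big\|_p .
\]
Then $\|(D\Pi)^*\|_p\le C\ol S$. Here $DX_t=h$ if $D=\Delta_v$, and $DX_t=0$
otherwise.
\end{lemma}

\begin{proof}
The coefficients are bounded, so \eqref{e:F} and \eqref{e:B} give
$\|\Pi(w)^*\|_p\le C(1+|x|)$. Hence $\ol{m_I}$ and $\ol{n_I}$ below are finite.
Apply $D$ to \eqref{e:sys}. By Proposition \ref{p:char} and Lemma \ref{l:chain},
\begin{align*}
|D\,g(\bX_s)|&\le C\big(|DX_s|+E|D\wh X_s|+R(\bX_s)\big),\qquad
g=b,\ \sigma,\ \beta(\cdot,\cdot,e)/(1\wedge|e|),\ \Phi,\\
|Df(\bPi_s)|&\le C\big(|D\Pi_s|+E|D\wh\Pi_s|+R(\bPi_s)\big).
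\end{align*}
For $I=[r,r']\subset[t,T]$ let $m_I=\|\sup_I|DX_s|\,\|_p$. By \eqref{e:F},
\[
m_I\le\|DX_r\|_p+CS+C|I|^{1/p}\,\ol{m_I}.
\]
If $|I|$ is below a constant, \eqref{e:abs} gives
$\ol{m_I}\le2\,\ol{\|DX_r\|_p}+C\ol S$. Going forward through a fixed number of
such intervals, we get $\ol{m_{[t,T]}}\le C\ol S$. The bound for $\Phi$ then
yields $\|DY_T\|_p\le C\ol S$.

Next let $n_I=\big\|\sup_I|DY_s|+(\int_I|D\Pi_s|^2ds)^{1/2}\big\|_p$. By the
Cauchy--Schwarz inequality,
\[
\Big\|\int_I\big(|D\Pi_s|+E|D\wh\Pi_s|\big)ds\Big\|_p\le|I|^{1/2}\,\ol{n_I}.
\]
Since $l\in L^2(\lambda)$, the inequality \eqref{e:B} and the bound on $m_{[t,T]}$
give
\[
n_I\le C\|DY_{r'}\|_p+C\ol S+C|I|^{1/2}\,\ol{n_I}.
\]
We apply \eqref{e:abs} again and go backward from $T$. This gives
$\ol{n_{[t,T]}}\le C\ol S$.
\end{proof}

The sources of type $Q_2$ are estimated as follows. Let $\pi,\pi'$ be linear
combinations of the processes $\Pi(w+iv+jv')$, and write
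$\bpi_s=(\pi_s,\wh\pi_s)$ and $\bpi^X_s=(\pi_s^X,\wh\pi_s^X)$. Minkowski's
inequality gives $(\int_t^T(E|\wh\pi_s|)^2ds)^{1/2}\le E\wh\pi^*$. So, by the
Cauchy--Schwarz inequality in time, both $\sup_sQ_2(\bpi_s^X,\bpi_s'^X)$ and
$\int_t^TQ_2(\bpi_s,\bpi'_s)ds$ are at most
\[
(\pi^*+E\wh\pi^*)\big(\pi'^*+\ltwo{\wh\pi'^*}\big)+E[\wh\pi^*\,\wh\pi'^*].
\]
If $\|\pi^*\|_{2p}\le q$ and $\|\pi'^*\|_{2p}\le q'$ for all $(w,v,v')$, the
conditional H\"older inequality now gives
\begin{equation}\label{e:bil}
\Big\|\sup_sQ_2(\bpi_s^X,\bpi_s'^X)+\int_t^TQ_2(\bpi_s,\bpi'_s)\,ds\Big\|_p
\le2\,Q_2\big((q,\wh q),(q',\wh q')\big).
\end{equation}

\begin{proposition}\label{p:12}
For all $p\ge2$,
\[
\|(\Delta_v\Pi)^*\|_p\le CQ_1(v),\qquad
\|(\Delta_v\Delta_{v'}\Pi)^*\|_p\le CQ_2(v,v').
\]
\end{proposition}

\begin{proof}
For $D=\Delta_v$ we have $S=|h|$ and $\ol S=Q_1(v)$. For $D=\Delta_v\Delta_{v'}$ we
use \eqref{e:bil} with $q=C(|h|+E|\eta|)$ and $q'=C(|h'|+E|\eta'|)$. Then
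$\wh q=C(|\eta|+E|\eta|)$ and $\wh q'=C(|\eta'|+E|\eta'|)$. Since
$E|\eta'|\le\ltwo{\eta'}$, we obtain $S\le CQ_2(v,v')$, and hence
$\ol S\le CQ_2(v,v')$.
\end{proof}

For deterministic $x,h,h'$ we have $DY_t=DV(t,\cdot)$. This number depends on
$(\xi,\eta,\eta')$ only through their joint law, so it is no restriction to take
them $\F_0$-measurable. Proposition \ref{p:char} now gives the following.

\begin{corollary}\label{c:12}
$V(t,\cdot)$ satisfies {\rm(D1)} and {\rm(D2)}. The derivatives $\partial_xV$ and
$\partial_\mu V$ exist and are bounded and Lipschitz in $(x,\mu,y)$, uniformly in $t$.
\end{corollary}

\section{Third order differences of the solution}

The source for $D=\Delta_v^3$ contains $\int_t^T|\Delta_v\Pi_s|^3ds$, which is not
controlled by $(\Delta_v\Pi)^*$. We control it by representing $Z$ and $H$ through
$V$. For a function $U(t,x,\mu)$ of class $C^1$ in $x$, put
\[
\Psi_U(t,x,\mu)=\Big(x,\ U(t,x,\mu),\ \partial_xU(t,x,\mu)\sigma(x,\mu),\
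\int_K\big[U(t,x+\beta(x,\mu,e),\mu)-U(t,x,\mu)\big]l(e)\lambda(de)\Big).
\]
For $U=V$, the bracket equals
$\int_0^1\partial_xV(t,x+\rho\beta,\mu)\cdot\beta\,d\rho$, whose bound and
Lipschitz constant in $(x,\mu)$ are at most $C(1\wedge|e|)$ by Corollary
\ref{c:12}. Hence $\Psi_V$ is Lipschitz in $(x,\mu)$, uniformly in $t$.

\begin{proposition}[Representation formulas]\label{p:rep}
$V$ is jointly continuous. For $x\in L^2(\F_t;\R^d)$, the solution
$(X,Y,Z,H)^{t,x,\mu}$ satisfies, almost everywhere,
\[
Z_s=\partial_xV(s,X_s,\mu_s)\sigma(X_s,\mu_s),\qquad
H_s(e)=V\big(s,X_{s-}+\beta(X_{s-},\mu_s,e),\mu_s\big)-V(s,X_{s-},\mu_s).
\]
In particular, $\Pi_s=\Psi_V(s,X_s,\mu_s)$ for $ds\,dP$-a.e.\ $(s,\omega)$.
\end{proposition}

\begin{proof}
Let $u(s,z)=V(s,z,\mu_s)$. For $t\le s\le s'\le T$ put $X'=X_{s'}^{s,z,\mu_s}$.
Since the coefficients are bounded, \eqref{e:flow} and \eqref{e:F} give
\[
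|u(s,z)-Eu(s',X')|+|E[X'-z]|+E|X'-z|^2\le C(s'-s).
\]
The gradient of $u(s',\cdot)$ is bounded and Lipschitz, so Taylor's formula shows
that $u$ is Lipschitz in $s$. With \eqref{e:flow} and (D1), this gives
$|V(s,z,\mu)-V(t,z,\mu)|\le C|s-t|^{1/2}$. Thus $V$ is jointly continuous.

Extend $u$ to all times by its values at $s=t$ and $s=T$, and let $u^\eps$ be its
mollification in $(s,z)$ at scale $\eps\le1$. Then $|u^\eps-u|\le C\eps$, and the
first derivatives and the spatial Hessian of $u^\eps$ are bounded by $C$. It
follows that the spatial gradient of $u^\eps$ converges pointwise to that of $u$.
By \eqref{e:flow} and It\^o's formula, the process $Y_s-u^\eps(s,X_s)$ is bounded
by $C\eps$ and has a drift bounded by $C$. It\^o's formula for its square gives
\[
E\int_t^T\!\Big(|Z_s-\partial_zu^\eps(s,X_s)\sigma|^2
+\int_K|H_s(e)-u^\eps(s,X_{s-}+\beta)+u^\eps(s,X_{s-})|^2\lambda(de)\Big)ds\le C\eps,
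\]
where $\sigma$ and $\beta$ are evaluated along the solution. Fatou's lemma
concludes the proof.
\end{proof}

\begin{proposition}\label{p:3}
We have $\|(\Delta_v^3\Pi)^*\|_2\le CQ_3(v)$. Consequently $V(t,\cdot)\in\cC_C$ for
all $t\in[0,T]$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:lin} it suffices to prove $S\le CQ_3(v)$ for $D=\Delta_v^3$ and
$p=2$. Put $\alpha=|h|+\ltwo{\eta}$. Then $\wh\alpha=|\eta|+\ltwo{\eta}$, and
\[
\ltwo{\wh\alpha}\le2\alpha,\qquad
\alpha^3+E\wh\alpha^3+\alpha E|\eta|\le CQ_3(v).
\]
By Proposition \ref{p:12}, for every $p\ge2$ and at every base point,
\[
\|(\Delta_v\Pi)^*\|_p\le C\alpha,\qquad
\|(\Delta_v^2\Pi)^*\|_p\le C\alpha^2,\qquad
E(\Delta_v\wh\Pi)^*\le CE|\eta|.
\]
The process $\Delta_v\Pi+j\Delta_v^2\Pi=(1-j)\Delta_v\Pi(w)+j\Delta_v\Pi(w+v)$ is a
combination of first differences. So, by \eqref{e:bil}, the terms of $R$ that
involve $Q_2$ contribute to $S$ at most
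\[
CQ_2\big((\alpha^2,\wh\alpha^2),(\alpha,\wh\alpha)\big)\le C(\alpha^3+E\wh\alpha^3).
\]
It remains to integrate
\[
Q_3(\Delta_v\bPi_s)=|\Delta_v\Pi_s|^3+E|\Delta_v\wh\Pi_s|^3
+\big(|\Delta_v\Pi_s|+\ltwo{\Delta_v\wh\Pi_s}\big)E|\Delta_v\wh\Pi_s|.
\]
Proposition \ref{p:rep} and the Lipschitz continuity of $\Psi_V$ give, almost
everywhere,
\[
|\Delta_v\Pi_s|\le C\big(|\Delta_vX_s|+\ltwo{\Delta_v\wh X_s}\big)
\le C\big((\Delta_v\Pi)^*+\ltwo{\eta}\big).
\]
Using this bound, and the same bound with hats, we see that the two cubes
contribute at most $C(\alpha^3+E\wh\alpha^3)$. By the Cauchy--Schwarz and
Minkowski inequalities, the time integral of the last term is at most
\[
\big((\Delta_v\Pi)^*+\ltwo{(\Delta_v\wh\Pi)^*}\big)E(\Delta_v\wh\Pi)^*,
\]
so this term contributes at most $C\alpha E|\eta|$. Finally
$\sup_sQ_3(\Delta_v\bX_s)$ obeys the same bounds, because
$|\Delta_vX_s|\le(\Delta_v\Pi)^*$ for every $s$.

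Thus $S\le CQ_3(v)$. In particular $V(t,\cdot)$ satisfies (D3), and Proposition
\ref{p:char} gives the last assertion.
\end{proof}

\section{The related integral-PDE of mean-field type}

For $\phi\in C^2(\R^d)$ put
\begin{align*}
\cL_\mu[\phi](x)={}&\partial_x\phi(x)\cdot b(x,\mu)
+\tfrac12\operatorname{tr}\big(\partial_x^2\phi(x)\,\sigma\sigma^{\top}(x,\mu)\big)\\
&+\int_K\big[\phi(x+\beta(x,\mu,e))-\phi(x)-\partial_x\phi(x)\cdot\beta(x,\mu,e)\big]\lambda(de).
\end{align*}
For a function $U(t,x,\mu)$, and $\xi$ with law $\mu$, put
\begin{gather*}
\cL U(t,x,\mu)=\cL_\mu[U(t,\cdot,\mu)](x),\qquad
\cM U(t,x,\mu)=E\,\cL_\mu[U^\flat(t,x,\mu,\cdot)](\xi),\\
\cN U(t,x,\mu)=f\big(\Psi_U(t,x,\mu),P_{\Psi_U(t,\xi,\mu)}\big).
\end{gather*}
Since $\partial_yU^\flat=\partial_\mu U$, we have, omitting the arguments
$(t,x,\mu)$ of $U$ and evaluating $b,\sigma,\beta$ at $(\xi,\mu)$,
\[
\cM U=E\Big[\partial_\mu U(\xi)\cdot b
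+\tfrac12\operatorname{tr}\big(\partial_y\partial_\mu U(\xi)\,\sigma\sigma^\top\big)
+\int_K\!\int_0^1\big(\partial_\mu U(\xi+\rho\beta)-\partial_\mu U(\xi)\big)\cdot\beta\,
d\rho\,\lambda(de)\Big].
\]
So equation (9.1) of \cite{Li} is
\begin{equation}\label{e:pde}
\partial_tU+\cL U+\cM U+\cN U=0\ \text{ on }[0,T]\times\R^d\times\PP(\R^d),
\qquad U(T,\cdot,\cdot)=\Phi .
\end{equation}
If $\partial_\mu U$ and $\partial_y\partial_\mu U$ are bounded and jointly
continuous, so is $\cM U$, by dominated convergence; the integrand over $K$ is
bounded by a multiple of $1\wedge|e|^2$. The same remark applies to $\cL U$ and
the derivatives in $x$.

\begin{proposition}\label{p:cont}
The derivatives $\partial_xV$, $\partial_x^2V$, $\partial_\mu V$ and
$\partial_y\partial_\mu V$ are bounded and jointly continuous in all variables.
So are $\cL V$, $\cM V$ and $\cN V$.
\end{proposition}

\begin{proof}
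Since $V$ is continuous, so is each $V_\eps^\flat$, and hence so is $V^\flat$, by
\eqref{e:flat1}. Thus, if $(t_j,x_j,m_j)\to(t,x,\mu)$, then
\[
V(t_j,\cdot,m_j)\to V(t,\cdot,\mu),\qquad
V^\flat(t_j,x_j,m_j,\cdot)\to V^\flat(t,x,\mu,\cdot)
\]
pointwise. By Proposition \ref{p:3}, the gradients and Hessians of both sequences
are uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem
they converge locally uniformly to those of the limits. This proves the first
assertion. The second follows, because $\Psi_V$ is continuous and Lipschitz in $x$.
\end{proof}

We need It\^o's formula in the measure variable only in the following form.

\begin{lemma}\label{l:ito}
If $F\in C_b^2(\PP)$, then $s\mapsto F(\mu_s)$ is of class $C^1$, with derivative
$\cM F(\mu_s)$.
\end{lemma}

\begin{proof}
Let $X$ be the forward component of the mean-field solution, so that
$P_{X_s}=\mu_s$. For $s<s'$ put $m_\rho=(1-\rho)\mu_s+\rho\mu_{s'}$. By
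\eqref{e:flat2} and the classical It\^o formula,
\[
F(\mu_{s'})-F(\mu_s)=\int_0^1E\big[F^\flat(m_\rho,X_{s'})-F^\flat(m_\rho,X_s)\big]d\rho
=\int_0^1\!\!\int_s^{s'}E\,\cL_{\mu_r}[F^\flat(m_\rho,\cdot)](X_r)\,dr\,d\rho .
\]
We have $W_2(m_\rho,\mu_s)\le W_2(\mu_{s'},\mu_s)$. Dividing by $s'-s$ and letting
$s'\downarrow s$, we find by bounded convergence that the right derivative is
$\cM F(\mu_s)$. A continuous function with a continuous right derivative is of
class $C^1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
Assume {\rm(H)}.
\begin{itemize}
\item[\rm(i)] $V$ belongs to $C^{1,2,2}$ and is a classical solution of
\eqref{e:pde}. It is bounded, as are its five derivatives.
\item[\rm(ii)] $V$ is the only classical solution $U\in C^{1,2,2}$ of \eqref{e:pde}
such that
\begin{equation}\label{e:int}
E\sup_{s\in[t,T]}|U(s,X_s^{t,x,\mu},\mu_s)|^2<\infty
\end{equation}
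for all $t$, all compactly supported $\mu$ and all bounded $\F_0$-measurable $x$.
This condition holds whenever $U(t,x,\delta_0)$ grows at most polynomially in
$x$, uniformly in $t$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $x\in\R^d$, $t<t'$ and $X=X^{t,x,\mu}$. By \eqref{e:flow} and Proposition
\ref{p:rep}, the latter applied both to $x$ and to $\xi$,
\[
V(t,x,\mu)=E\,V(t',X_{t'},\mu_{t'})+E\int_t^{t'}\cN V(s,X_s,\mu_s)\,ds .
\]
Apply the classical It\^o formula to $V(t',\cdot,\mu_{t'})$, and then Lemma
\ref{l:ito} to $V(t',x,\cdot)$. This gives
\[
V(t,x,\mu)-V(t',x,\mu)=E\int_t^{t'}\Big(\cL_{\mu_s}[V(t',\cdot,\mu_{t'})](X_s)
+\cM V(t',x,\mu_s)+\cN V(s,X_s,\mu_s)\Big)ds .
\]
Divide by $t'-t$ and let $t'\downarrow t$. By Proposition \ref{p:cont} and bounded
convergence, the right derivative of $V$ in $t$ exists and equals
$-(\cL V+\cM V+\cN V)$. This function is bounded and continuous on
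$[0,T]\times\R^d\times\PP(\R^d)$, so $V$ is of class $C^1$ in $t$. Together with
Propositions \ref{p:3} and \ref{p:cont} and the identity $V(T,\cdot,\cdot)=\Phi$,
this proves (i).

(ii) Let $U$ be such a solution. Fix $t$ and a bounded $\F_0$-measurable $\xi$
with law $\mu$, and put $u(s,z)=U(s,z,\mu_s)$. By Lemma \ref{l:ito}, the function
$(r,s)\mapsto U(r,z,\mu_s)$ has continuous partial derivatives. So $u\in C^{1,2}$,
with $\partial_su=(\partial_tU+\cM U)(s,z,\mu_s)$. Let $X=X^{t,x,\mu}$, where $x$
is either $\xi$ or a point of $\R^d$, and set
\begin{gather*}
Y'_s=u(s,X_s),\qquad Z'_s=\partial_zu(s,X_{s-})\sigma(X_{s-},\mu_s),\\
H'_s(e)=u\big(s,X_{s-}+\beta(X_{s-},\mu_s,e)\big)-u(s,X_{s-}).
\end{gather*}
The classical It\^o formula and \eqref{e:pde} give
\[
dY'_s=-\cN U(s,X_s,\mu_s)\,ds+Z'_s\,dB_s+\int_KH'_s(e)N_\lambda(ds,de),\qquad
Y'_T=\Phi(X_T,\mu_T).
\]
Since $f$ is bounded, \eqref{e:int} shows that the local martingale part has a
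square integrable supremum. Hence
$(Y',Z',H')\in\mathcal S^2\times\mathcal H^2\times\mathcal K^2$. The associated
process $\Pi'_s$ equals $\Psi_U(s,X_s,\mu_s)$ almost everywhere.

For $x=\xi$, we conclude that $(X,Y',Z',H')$ solves the mean-field system. By
Proposition \ref{p:wp}, the law that appears in $\cN U(s,\cdot,\mu_s)$ is $\nu_s$
for a.e.\ $s$. Therefore, for $x\in\R^d$, $(X,Y',Z',H')$ solves the frozen system,
and $U(t,x,\mu)=Y_t'=V(t,x,\mu)$. Compactly supported measures are dense in
$\PP(\R^d)$, so $U=V$.

Finally, $\partial_\mu U$ is bounded, so $|U(s,z,\mu_s)-U(s,z,\delta_0)|$ is bounded
in $(s,z)$. For bounded $x$, all moments of $\sup_s|X_s|$ are finite by
\eqref{e:F}. Thus polynomial growth implies \eqref{e:int}.
\end{proof}

\begin{remark}
Condition \eqref{e:int} says that $Y'\in\mathcal S^2$. The proof in \cite{Li} needs
this in order to invoke uniqueness for the BSDE, so Theorem \ref{t:main}(ii)
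covers every solution to which that proof applies. Since $V$ is bounded, the
condition is also necessary for $U=V$. Subsection \ref{s:ex} shows that it does
not follow from $U\in C^{1,2,2}$.
\end{remark}

\section{Appendix}

\subsection{The proof of Lemma \ref{l:flat}}

Let $\xi$ have law $\mu$, and let $A$ be an independent event of probability
$\eps$. Then $\xi1_{A^c}+y1_A$ has law $\mu^{\eps,y}$. Differentiating the lift of
$F$ in $y$, we get $\partial_yF^\flat_\eps(\mu,y)=\partial_\mu F(\mu^{\eps,y},y)$.
Moreover $W_2(\mu^{\eps,y},\mu)\le\sqrt\eps\,(|y|+W_2(\mu,\delta_0))$ and
$F^\flat_\eps(\mu,0)=0$. So $F_\eps^\flat(\mu,\cdot)$ converges in
$C^1_{\rm loc}$ to a function $F^\flat(\mu,\cdot)$ with gradient
$\partial_\mu F(\mu,\cdot)$, and \eqref{e:flat1} holds.

In the identity
$F(P_{\zeta+\eta})-F(P_\zeta)=\int_0^1E[\partial_\mu F(P_{\zeta+r\eta},\zeta+r\eta)\cdot\eta]\,dr$,
replace $P_{\zeta+r\eta}$ by $P_\zeta$. This gives
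\[
\big|F(P_{\zeta+\eta})-F(P_\zeta)-E[F^\flat(P_\zeta,\zeta+\eta)-F^\flat(P_\zeta,\zeta)]\big|
\le L\ltwo{\eta}\,E|\eta|.
\]
Let $\xi,\xi'$ have laws $\mu,\mu'$, and let $\theta$ be uniform on $[0,1]$ and
independent of them. The variable
$\xi_\rho=\xi1_{\{\theta>\rho\}}+\xi'1_{\{\theta\le\rho\}}$ has law
$m_\rho=(1-\rho)\mu+\rho\mu'$. With $\zeta=\xi_\rho$ and
$\eta=\xi_{\rho'}-\xi_\rho$, the last inequality becomes
\[
F(m_{\rho'})-F(m_\rho)=(\rho'-\rho)\int F^\flat(m_\rho,y)\,(\mu'-\mu)(dy)
+O(|\rho'-\rho|^{3/2}).
\]
This identifies the derivative of $\rho\mapsto F(m_\rho)$, which is continuous,
and \eqref{e:flat2} follows.\qed

\subsection{Non-uniqueness without a growth condition}\label{s:ex}

The following example is due to Chung and Kim \cite{CK}. Take $d=1$, $\sigma=1$ and
$b=\beta=f=\Phi=l=0$, so that $V=0$. Let $\Gamma_a$ be the boundary of the
half-strip $\{\operatorname{Re}z\ge a,\ |\operatorname{Im}z|\le\pi\}$, oriented so
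that its vertical side points upward. For $\tau>0$ put
\[
\vartheta(\tau,x)=\int_{\Gamma_a}\frac{1}{\sqrt{2\pi\tau}}\,
e^{-(x-z)^2/(2\tau)}\exp(e^z)\,dz .
\]
On the horizontal sides $\exp(e^z)=\exp(-e^{\operatorname{Re}z})$. So the integral
converges, solves $\partial_\tau\vartheta=\frac12\partial_x^2\vartheta$, and is
independent of $a$ by Cauchy's theorem.

The choice $a=0$ shows that $\vartheta(\tau,\cdot)$ and
$\partial_x\vartheta(\tau,\cdot)$ are bounded for each $\tau>0$. If $a\ge x+4$, then
$\operatorname{Re}(x-z)^2\ge16-\pi^2>0$ on $\Gamma_a$. Hence $\vartheta$ and all its
derivatives tend to $0$ as $\tau\downarrow0$, locally uniformly in $x$. Finally,
since the integrals over the two horizontal sides cancel,
\[
\int_\R\vartheta(\tau,x)\,dx=\int_{\Gamma_0}\exp(e^z)\,dz
=i\int_{-\pi}^{\pi}\exp(e^{i\theta})\,d\theta=2\pi i .
\]
Thus $U(t,x,\mu)=\operatorname{Im}\vartheta(T-t,x)$, with $U(T,\cdot,\cdot)=0$, is
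a nonzero solution of \eqref{e:pde} in $C^{1,2,2}$. The law in $\cN U$ has a finite
second moment for every $(t,\mu)$, so all terms of the equation are well defined.

\end{document}
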